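\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}

\begin{document}

\title[An adjunction inequality for $\theta^{(q)}$]{An optimal adjunction inequality for the Seiberg--Witten concordance invariants $\theta^{(q)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each prime $q$, Baraglia's concordance invariant $\theta^{(q)}(K)$ bounds the genus of null-homologous surfaces with boundary $K$ in negative definite $4$-manifolds. We extend this bound to the adjunction inequality $2g(\Sigma) \ge 2\theta^{(q)}(K) + [\Sigma]^2 + |[\Sigma]|$, valid whenever $[\Sigma]$ is divisible by $q$ and the first homology of the $4$-manifold has no $q$-torsion. In connected sums of $\CPb$ the inequality is sharp in every class divisible by $q$, while in every other class $\theta^{(q)}$ is unbounded on knots which bound discs. The proof combines the equivariant Bauer--Furuta invariants of many spin$^c$-structures on one branched cover.
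\end{abstract}

\maketitle

\section{Introduction}

In this paper we study how the knot concordance invariants $\theta^{(q)}$ of Baraglia \cite{bar} constrain surfaces of arbitrary homology class in definite $4$-manifolds. There is one such invariant for each prime $q$. It is extracted from the equivariant Seiberg--Witten--Floer cohomology \cite{bh} of the $q$-fold cyclic branched cover of the knot. Baraglia proved that $g(\Sigma) \ge \theta^{(q)}(K)$ if $\Sigma$ is a null-homologous surface bounding $K$ in a negative definite $4$-manifold with vanishing first homology. We show that this is one case of an adjunction inequality, and that neither the constant in this inequality nor its range of homology classes can be improved.

Throughout, $X$ is a smooth, compact, connected, oriented $4$-manifold with boundary $S^3$ and negative definite intersection form, and $n = b_2(X)$. Surfaces in $X$ are smooth, connected, oriented and properly embedded. We identify $H_2(X ; \Z)$, $H_2(X , \partial X ; \Z)$ and $H^2(X ; \Z)$. By Donaldson's theorem \cite{don}, this group has a basis $e_1, \dots , e_n$ modulo torsion with $e_i \cdot e_j = -\delta_{ij}$. If $a = \sum a_i e_i$ modulo torsion, we put $|a| = \sum |a_i|$ and
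\[
N(a) = -\frac{a^2 + |a|}{2} = \sum_{i=1}^n \binom{|a_i|}{2}.
\]
Let $\F = \Z/q\Z$, and let $r_q(X)$ be the dimension of $\mathrm{Tors}\, H_1(X ; \Z) \otimes \F$.

\begin{theorem}\label{thm:adj}
Let $q$ be a prime and let $\Sigma \subset X$ be a surface bounding a knot $K$, with $[\Sigma]$ divisible by $q$. If $H_1(X ; \Z)$ has no element of order $q$, then
\begin{equation}\label{equ:adj}
2g(\Sigma) \ge 2\theta^{(q)}(K) + [\Sigma]^2 + |[\Sigma]|.
\end{equation}
For arbitrary $H_1(X ; \Z)$, the same inequality holds with $g(\Sigma)$ replaced by $g(\Sigma) + r_q(X)$.
\end{theorem}

It is natural to hope that (\ref{equ:adj}) holds in every homology class. This is false, and no other correction term can repair it. Let $X_n = \#^n \CPb \setminus B^4$, and let $g_4(K , X , a)$ be the least genus of a surface in $X$ of class $a$ bounding $K$.

\begin{theorem}\label{thm:opt}
For every prime $q$ and every $a \in H_2(X_n ; \Z)$ we have
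\[
\sup_K \left( \theta^{(q)}(K) - g_4(K , X_n , a) \right) = \begin{cases} N(a), & q \text{ divides } a, \\ \infty, & \text{otherwise}. \end{cases}
\]
The supremum is unchanged if we only allow knots which bound a disc of class $a$.
\end{theorem}

Inequality (\ref{equ:adj}) has the form of the Ozsv\'ath--Szab\'o inequality for $\tau$ \cite{os}, which Ren established for the Rasmussen invariant $s/2$ in the manifolds $X_n$ \cite{ren}. Those inequalities need no divisibility assumption. On the other hand $\theta^{(q)}$ can be much larger than $\tau$ and $s/2$. Iida and Taniguchi \cite{it} showed that $\theta^{(q)} = g_4$ for quasipositive knots. They also constructed a slice-torus invariant $q_M \le \theta^{(2)}$, which differs from $\tau$ and $s/2$ \cite{isst}. By Theorem \ref{thm:adj}, $q_M$ satisfies (\ref{equ:adj}) in even classes. For symplectic surfaces of even class in blow-ups of the ball, an adjunction equality for $q_M$ was proved in \cite{it}.

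The closest earlier results are Theorems 6.1 and 6.3 of \cite{bar}, which also concern classes divisible by $q$. They do not in general involve $\theta^{(q)}(K)$. They involve a later term of a non-increasing sequence $\theta^{(q)}(K , 4k)$, $k \ge 0$, which starts at $\theta^{(q)}(K)$ and is eventually determined by signatures. The index $k$ grows quadratically with the class, and it is zero only when $a = 0$, or when $q = 2$ and all $|a_i| \le 2$. We obtain both Baraglia's bounds and Theorem \ref{thm:adj} from a single inequality.

Suppose that $q$ divides $a$. Choose the signs of the $e_i$ so that $x_i = a_i/q \ge 0$. For $m \in \Z^n$ define
\begin{equation}\label{equ:fm}
f_m = \prod_{j=0}^{q-1} (U + jS)^{p_j(m)}, \qquad p_j(m) = \sum_{i=1}^n T(m_i - jx_i), \qquad T(k) = \frac{k(k+1)}{2}.
\end{equation}
Let $\mathcal{I}_a \subset \F[U,S]$ be the ideal generated by all the $f_m$. We say that a homogeneous polynomial has {\em type} $(k,l)$ if it is congruent modulo $S^{l+1}$ to a non-zero multiple of $U^k S^l$.

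\begin{theorem}\label{thm:master}
Let $\Sigma \subset X$ be a surface bounding $K$ whose class $a$ is divisible by the prime $q$. If $\mathcal{I}_a$ contains a homogeneous polynomial of type $(k,l)$, then
\[
g(\Sigma) + r_q(X) \ge \theta^{(q)}(K , 4k) + \frac{q+1}{6q} a^2 - \frac{2l}{q-1}.
\]
\end{theorem}

Each $f_m$ comes from one spin$^c$-structure on the branched cover of $X$ and has $l = 0$. A generator of least degree gives the bounds of \cite{bar}. Theorem \ref{thm:adj} comes from the opposite extreme, a linear combination of the generators in which $U$ cancels completely.

\begin{example}\label{ex:intro}
Let $K$ be the connected sum of $n$ copies of $T_{8,9} \# (-9_{42})$, and let $a = (6, \dots , 6) \in H_2(X_n ; \Z)$. Theorem \ref{thm:adj} with $q = 2$ gives $g_4(K , X_n , a) \ge 14n$, which is the true value. The adjunction inequalities for $\tau$ and $s$ give $13n$, the bound of \cite[Theorem 6.3]{bar} gives at most $12n$, and the classical signature gives $8n$.
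\end{example}

Theorem \ref{thm:adj} also yields an inequality for full twists (Corollary \ref{cor:twist}) and, after cabling, a genus bound in every homology class (Corollary \ref{cor:cable}). One hypothesis remains unresolved: we do not know whether the term $r_q(X)$ can be omitted when it is non-zero.

\subsection{Structure of the paper}

Section \ref{sec:branch} computes the equivariant Dirac indices of the relevant spin$^c$-structures on a branched cover. Section \ref{sec:esw} recalls the Floer theory that we use and produces one Floer class for each $f_m$. In Section \ref{sec:ideal} we find a power of $S$ in $\mathcal{I}_a$. Theorems \ref{thm:adj} and \ref{thm:master} are proved in Section \ref{sec:definite}, and Theorem \ref{thm:opt} in Section \ref{sec:opt}. Section \ref{sec:ex} contains examples.

\section{Branched covers and equivariant indices}\label{sec:branch}

Fix a prime $q$ and let $G = \Z_q$. For a knot $K$ put $\sigma^{(q)}(K) = \sum_\omega \sigma_K(\omega)$, the sum of the Levine--Tristram signatures over the $q$-th roots of unity $\omega \neq 1$. Our sign convention is $\sigma(T_{2,3}) = -2$. We first simplify the first homology of $X$.

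\begin{lemma}\label{lem:reduce}
Let $\Sigma \subset X$ be a surface bounding $K$. There is a surface $\Sigma'$ bounding $K$ in a $4$-manifold $X'$ with boundary $S^3$ such that:
\begin{itemize}
\item[(1)] there is an isometry $H_2(X ; \Z) \cong H_2(X' ; \Z)$ taking $[\Sigma]$ to $[\Sigma']$;
\item[(2)] $g(\Sigma') = g(\Sigma) + r_q(X)$;
\item[(3)] $b_1(X') = 0$ and $H_1(\Sigma' ; \F) \to H_1(X' ; \F)$ is surjective.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $b_1(X) > 0$. Choose an embedded loop, disjoint from $\Sigma$, which generates an infinite cyclic summand of $H_1(X ; \Z)$. Let $X^\circ$ be its exterior and $X^*$ the result of surgery on it. Some class in $H_3(X ; \Z)$ meets the loop algebraically once, so the sequence of the pair $(X , X^\circ)$ shows that $H_2(X^\circ ; \Z) \to H_2(X ; \Z)$ is an isomorphism. The loop has infinite order, so the sequence of $(X^* , X^\circ)$ shows the same for $H_2(X^\circ ; \Z) \to H_2(X^* ; \Z)$. Thus the surgery removes a $\Z$ summand from $H_1$ and preserves the intersection form and $[\Sigma]$. After $b_1(X)$ such surgeries we reach $X'$ with $H_1(X' ; \Z) \cong \mathrm{Tors}\, H_1(X ; \Z)$.

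Represent a basis of $H_1(X' ; \F)$ by $r_q(X)$ loops, each consisting of an arc in $\Sigma$ and an arc with interior disjoint from $\Sigma$. Adding an oriented tube to $\Sigma$ along each arc of the second kind gives $\Sigma'$.
\end{proof}

For the rest of this section and in Section \ref{sec:esw}, we assume that $(X , \Sigma)$ satisfies condition (3) and that $a = [\Sigma] = qx$ for some $x \in H^2(X ; \Z)$. Write $g = g(\Sigma)$. Let $L$ be a line bundle with $c_1(L) = x$, and choose a section of $L^{q}$ whose zero locus is $\Sigma$, cut out transversally. The $q$-th roots of this section form a submanifold $W \subset L$. The projection $\pi : W \to X$ is a $G$-cover branched along $\Sigma$, and $Y = \partial W$ is the rational homology sphere $\Sigma_q(K)$. The surface $\widetilde{\Sigma} = \pi^{-1}(\Sigma)$ is the zero locus of the tautological section of $\pi^* L$, so it is Poincar\'e dual to $\pi^* x$. Let $H^+(W)$ be a $G$-invariant maximal positive definite subspace of $H^2(W ; \R)$.

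\begin{lemma}\label{lem:betti}
We have $b_1(W) = 0$, $H^+(W)^G = 0$ and
\begin{align*}
\sigma(W) &= -qn - \frac{q(q^2-1)}{3} x^2 + \sigma^{(q)}(K), \\
b_+(W) &= (q-1)g - \frac{q^2-1}{6q} a^2 + \frac{\sigma^{(q)}(K)}{2}.
\end{align*}
\end{lemma}
\begin{proof}
The cellular chain complex $C_*(W , \widetilde{\Sigma} ; \F)$ is free over $\F[G] \cong \F[y]/(y^q)$. Its filtration by powers of $y$ has all successive quotients isomorphic to $C_*(X , \Sigma ; \F)$. Condition (3) gives $H_1(X , \Sigma ; \F) = 0$. Hence $H_1(W , \widetilde{\Sigma} ; \F) = 0$, and so $H_1(W , \widetilde{\Sigma} ; \Q) = 0$. It follows that $H_1(W ; \Q)$ is spanned by loops in the fixed set $\widetilde{\Sigma}$. Therefore
\[
H_1(W ; \Q) = H_1(W ; \Q)^G \cong H_1(X ; \Q) = 0.
\]
The space $H^2(W ; \R)^G = \pi^* H^2(X ; \R)$ is negative definite, so $H^+(W)^G = 0$.

The rest is the standard calculation of \cite[Lemma 2.2]{bar}. The formula for $\sigma(W)$ follows from the $G$-signature theorem, after closing up $W$ with a branched cover of the $4$-ball, and does not depend on $H_1(X ; \Z)$. The equation $\chi(W) = q\chi(X) - (q-1)\chi(\Sigma)$ gives $b_2(W) = qn + 2(q-1)g$. Together these determine $b_+(W)$.
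\end{proof}

Choose a spin$^c$-structure $\s_X$ on $X$ whose first Chern class $c$ equals $e_1 + \cdots + e_n$ modulo torsion. We lift it to $W$ as in \cite[Proposition 2.3]{bar}. Identify neighbourhoods of $\Sigma$ and $\widetilde{\Sigma}$ with $\Sigma \times D^2$, so that $\pi(p , w) = (p , w^q)$, and give them product complex structures. Since $H^2(\Sigma ; \Z) = 0$, near $\Sigma$ we may identify $\s_X$ with the canonical spin$^c$-structure of the complex structure. Away from $\widetilde{\Sigma}$ the map $\pi$ is a local biholomorphism. So the pullback of $\s_X$ to $W \setminus \widetilde{\Sigma}$ glues equivariantly to the canonical spin$^c$-structure near $\widetilde{\Sigma}$. Call the resulting equivariant spin$^c$-structure $\s$. On determinant lines the gluing map is $\det d\pi = qw^{q-1}$, so
\[
c_1(\s) = \pi^*( c - (q-1)x ).
\]
The restriction of $\s$ to $Y$ is pulled back from $S^3 \setminus K$ away from the branch locus. This property characterises the distinguished spin$^c$-structure $\mathfrak{t}_0$ on $Y$ used in \cite{bar}.

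For $m \in \Z^n$, let $E_m$ be a line bundle on $X$ with first Chern class $\sum m_i e_i$, trivialised near $\partial X$. Put $\s_m = \s \otimes \pi^* E_m$. These equivariant spin$^c$-structures are all identified near $Y$, together with their $G$-actions. Choose an invariant metric which is a product near $Y$, and invariant connections which near $Y$ are all pulled back from the same flat connection on the determinant line of $\mathfrak{t}_0$. Let $D_m \in R(G)$ be the Atiyah--Patodi--Singer index of the Dirac operator of $\s_m$. Let $t$ be the character by which $G$ acts on the conormal line of $\widetilde{\Sigma}$. As usual, put $\delta(W , \s_m) = (c_1(\s_m)^2 - \sigma(W))/8$. We write $\deg$ for the degree of a polynomial in $U$ and $S$.

\begin{lemma}\label{lem:index}
The element $D_m + \sum_{j=0}^{q-1} p_j(m) t^j$ of $R(G)$ is independent of $m$. Moreover
\[
\delta(W , \s_m) = -\deg f_m - \frac{\sigma^{(q)}(K)}{8}.
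\]
\end{lemma}
\begin{proof}
Put $\ell = \sum m_i e_i$ and $y = c + 2\ell$. Since $(2k+1)^2 = 1 + 8T(k)$, we have
\begin{equation}\label{equ:square}
(y - 2jx)^2 = -n - 8p_j(m).
\end{equation}
The first assertion is therefore equivalent to
\begin{equation}\label{equ:diff}
D_m - D_0 = \sum_{j=0}^{q-1} \left( \frac{\ell^2 + \ell \cdot c}{2} - j \, \ell \cdot x \right) t^j.
\end{equation}
The two Dirac operators agree near $Y$. By excision we can compute $D_m - D_0$ on the double of $W$, extending $\pi^* E_m$ trivially over the second half, and apply the equivariant index theorem \cite{as}.

The character of $D_m - D_0$ at the identity is
\[
\frac{c_1(\s_m)^2 - c_1(\s)^2}{8} = \frac{q}{2}\left( \ell^2 + \ell \cdot c - (q-1) \, \ell \cdot x \right),
\]
in agreement with (\ref{equ:diff}). Now let $\gamma \in G$ be non-trivial and put $\omega = t(\gamma)$. Near $\widetilde{\Sigma}$ the spin$^c$-structure $\s$ is the canonical one, so the fixed point integrand along $\widetilde{\Sigma}$ is that of the holomorphic Lefschetz formula. Its term of degree zero is $(1-\omega)^{-1}$. Twisting multiplies the integrand by $1 + \pi^* \ell$, because $\gamma$ acts trivially on $\pi^* E_m$ over $\widetilde{\Sigma}$. So the character of $D_m - D_0$ at $\gamma$ is
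\[
\frac{\ell \cdot [\Sigma]}{1-\omega} = \frac{q \, \ell \cdot x}{1-\omega}.
\]
This also agrees with (\ref{equ:diff}), as $\sum_j \omega^j = 0$ and $\sum_j j \omega^j = q/(\omega - 1)$.

For the second assertion, use $\sum_j (q-1-2j)^2 = q(q^2-1)/3$ to write
\[
c_1(\s_m)^2 = q( y - (q-1)x )^2 = \sum_{j=0}^{q-1} (y - 2jx)^2 - \frac{q(q^2-1)}{3} x^2.
\]
By (\ref{equ:square}) this gives
\begin{equation}\label{equ:degree}
c_1(\s_m)^2 = -qn - 8 \deg f_m - \frac{q(q^2-1)}{3} x^2.
\end{equation}
Now subtract the value of $\sigma(W)$ given by Lemma \ref{lem:betti}.
\end{proof}

\section{Equivariant Seiberg--Witten--Floer cohomology and Euler classes}\label{sec:esw}

In this section cohomology has coefficients in $\F$. Let $\Gamma = S^1 \times G$, so that $H^*_\Gamma = H^*_G[U]$ with $U \in H^2_{S^1}$. If $q = 2$, then $H^*_G = \F[Q]$ with $Q \in H^1_G$, and we put $S = Q^2$. If $q$ is odd, then $H^*_G = \F[R,S]/(R^2)$ with $R \in H^1_G$, and we take $S \in H^2_G$ to be the first Chern class of $t$. To treat both cases together, put
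\[
(P , \kappa) = (Q , 1) \text{ if } q = 2, \qquad (P , \kappa) = (S , 2) \text{ if } q \text{ is odd}.
\]
In both cases the even part of $H^*_\Gamma$ is $\F[U,S]$. We regard complex representations of $G$ as representations of $\Gamma$ on which $S^1$ acts by scalars. The Euler class of $t^j$ is then
\[
u_j = U + jS.
\]
The $u_j$ are not zero divisors, so a virtual representation $D \in R(G)$ has an Euler class $e(D)$, which is a ratio of products of the $u_j$.

We recall some definitions from \cite[\S 3]{bh}; see also \cite[\S 2]{bh2}. Let $M$ be a rational homology sphere with a $G$-action and an equivariant spin$^c$-structure. After choosing an invariant metric and large eigenvalue cut-offs, one obtains a Conley index $I(M)$. This is a pointed $\Gamma$-space whose $S^1$-fixed set has the homotopy type of a representation sphere. The Floer cohomology $HSW^*_G(M)$ is $\widetilde{H}^*_\Gamma( I(M) )$ with a shift of grading. Restriction to the $S^1$-fixed set is a homomorphism of $H^*_\Gamma$-modules
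\[
\iota : HSW^*_G(M) \to H^*_\Gamma \, \tau,
\]
where in this context $\tau$ denotes the Thom class. The invariant $d_{G , P^j}(M)$ is the least value of $i - \kappa j$ for which some $z \in HSW^i_G(M)$ has
\[
\iota z = P^j U^k \tau + (\text{terms of degree greater than } \kappa j \text{ in } H^*_G)
\]
for some $k$. Following \cite[\S 4]{bar}, put
\begin{equation}\label{equ:xi}
\xi_j(K) = \frac{1}{2} d_{G , P^j}( \Sigma_q(K) , \mathfrak{t}_0 ) + \frac{1}{8}\sigma^{(q)}(K).
\end{equation}
This is a non-increasing sequence of integers which is eventually zero. For $k \ge 0$, let $j(K,k)$ be the least $j \ge 0$ such that $\xi_j(K) \le k$. Baraglia's invariants are
\begin{equation}\label{equ:theta}
\theta^{(q)}(K , 4k) = \max\left\{ 0 , \; \frac{ \kappa \, j(-K , k) - \sigma^{(q)}(K)/2 }{q-1} \right\}, \qquad \theta^{(q)}(K) = \theta^{(q)}(K , 0),
\end{equation}
where $-K$ is the reversed mirror image. He shows that $\theta^{(q)}$ is a concordance invariant, is subadditive under connected sum, and satisfies
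\begin{equation}\label{equ:basic}
-\frac{\sigma^{(q)}(K)}{2(q-1)} \le \theta^{(q)}(K) \le g_4(K).
\end{equation}

Our analytic input is the relative Bauer--Furuta invariant of Manolescu and Khandhawit \cite{man,kha}, in the equivariant form of \cite[\S 4]{bh}. Let $W$ be a compact, connected, oriented $4$-manifold with a smooth $G$-action and $b_1(W) = 0$, whose boundary $Y$ is a rational homology sphere. Let $\s'$ be an equivariant spin$^c$-structure on $W$ with Dirac index $D \in R(G)$. Regard $\overline{Y}$ as an ingoing boundary. For all sufficiently large cut-offs, the invariant is represented by a $\Gamma$-map
\[
\psi : S^{A} \wedge I( \overline{Y} ) \to S^{B}.
\]
Here $A = A_\R \oplus A_\C$ and $B = B_\R \oplus B_\C$ are representations of $\Gamma$, and $S^1$ acts trivially on the real summands and by scalars on the complex summands. The map has the following properties.
\begin{itemize}
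\item[(B1)] In $R(G)$ we have $B_\C - A_\C = V - D$, where $V$ is a sum of eigenspaces of the Dirac operator on the boundary, determined by the cut-offs.
\item[(B2)] On $S^1$-fixed sets, the Thom class of $B_\R$ pulls back to the product of $\pm e( H^+(W) )$, the Thom class of $A_\R$, and $\tau$.
\item[(B3)] The Thom class of $B$ pulls back under $\psi$ to the product of the Thom class of $A$ with a class $z \in HSW^*_G(\overline{Y})$ of degree $b_+(W) - 2\delta(W , \s')$.
\end{itemize}
These are the facts behind the equivariant Fr{\o}yshov inequality of \cite{bh}. That inequality uses only the dimension of $D$. We use $D$ as a representation, which lets us compare the classes $z$ for different spin$^c$-structures. The use of many equivariant Bauer--Furuta maps at once also occurs in the equivariant lattice homology of Kang, Park and Taniguchi \cite{kpt}.

We now return to the branched cover $W$ of Section \ref{sec:branch}.

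\begin{proposition}\label{prop:classes}
Let $\mathcal{M} \subset \Z^n$ be finite. There is a ratio $\Phi$ of products of the $u_j$, and for each $m \in \mathcal{M}$ there is a class $z_m \in HSW^*_G( \overline{Y} , \mathfrak{t}_0 )$ of degree
\[
b_+(W) + 2 \deg f_m + \frac{\sigma^{(q)}(K)}{4},
\]
such that $\iota z_m = P^{\, b_+(W)/\kappa} \, \Phi \, f_m \, \tau$.
\end{proposition}
\begin{proof}
The $\s_m$ agree equivariantly near $Y$. So we can choose cut-offs which are large enough for all $m \in \mathcal{M}$, and use the same space $I(\overline{Y})$ and the same $V$ for all of them. Let $z_m$ be the class given by (B3) for $\s_m$. Its degree is as stated, by Lemma \ref{lem:index}.

Restrict the equation defining $z_m$ to the $S^1$-fixed sets. The Thom classes of $A_\C$ and $B_\C$ restrict to their Euler classes, so (B2) gives
\[
e(A_\C) \, \iota z_m = \pm \, e(B_\C) \, e( H^+(W) ) \, \tau.
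\]
By (B1), this says $\iota z_m = \pm \, e(H^+(W)) \, e(V) \, e(D_m)^{-1} \tau$. By Lemma \ref{lem:index}, the element $\Phi = e(V) \, e(D_m)^{-1} f_m^{-1}$ is independent of $m$. By Lemma \ref{lem:betti}, $H^+(W)$ is a sum of non-trivial irreducible real representations of $G$, so its Euler class is a non-zero multiple of $P^{\, b_+(W)/\kappa}$. Rescaling each $z_m$ completes the proof.
\end{proof}

\section{The ideal of Euler classes}\label{sec:ideal}

The aim of this section is to eliminate $U$ from the polynomials $f_m$. We begin with the case $n = 1$, so $x$ and $m$ are now integers and
\[
f_m = \prod_{j=0}^{q-1} u_j^{T(m - jx)}.
\]
By a form we mean a homogeneous element of $\F[U,S]$. The linear forms $u_0 , \dots , u_{q-1}$ are pairwise coprime. Put
\[
\nu(x) = \sum_{j=1}^{q-1} \binom{jx}{2}.
\]

\begin{lemma}\label{lem:ideal}
Let $x \ge 1$ and $M = (q-1)x - 1$. The ideal $(f_0 , \dots , f_M)$ contains every form of degree $\nu(x)$.
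\end{lemma}
\begin{proof}
For $0 \le m \le M$, define the following products over $j \in \{0 , \dots , q-1\}$:
\[
F_m = \prod_{jx > m} u_j^{T(m-jx)}, \qquad C_m = \prod_{jx < m} u_j^{T(m-jx)}, \qquad B_m = \prod_{jx > m} u_j^{jx-m}.
\]
From $T(0) = T(-1) = 0$ and $T(k-1) = T(k) - k$ we obtain
\[
f_m = F_m C_m, \qquad F_{m-1} = F_m B_m \;\; (m \ge 1), \qquad F_0 = f_0, \qquad F_M = 1.
\]
We show by induction on $m$ that the ideal contains every form of degree $\nu(x)$ which is divisible by $F_m$. This is clear for $m = 0$, and the case $m = M$ is the lemma.

Let $1 \le m \le M$. Since $T(-1-k) = T(k)$, we have
\[
\deg F_m + \deg B_m + \deg C_m = \deg F_{m-1} + \deg C_m = \sum_{j=0}^{q-1} T( |m - jx| ).
\]
The right hand side is a convex function of $m$ and is invariant under $m \mapsto (q-1)x - m$. Its maximum on $[1 , M]$ is therefore its value at $m = 1$, which is
\[
1 + \sum_{j=1}^{q-1} T(jx-1) = 1 + \nu(x).
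\]
So if $F_m h$ is a form of degree $\nu(x)$, then $\deg h \ge \deg B_m + \deg C_m - 1$. The forms $B_m$ and $C_m$ are coprime. By the invertibility of their Sylvester matrix, they generate all forms of degree at least $\deg B_m + \deg C_m - 1$. Write $h = \alpha B_m + \beta C_m$ with $\alpha , \beta$ forms. Then
\[
F_m h = \alpha F_{m-1} + \beta f_m,
\]
which lies in the ideal by the inductive hypothesis.
\end{proof}

We return to arbitrary $n$.

\begin{proposition}\label{prop:power}
Let $a$ be divisible by $q$ and put $l = \sum_i \nu(x_i)$. Then $S^l \in \mathcal{I}_a$, and
\[
\frac{2l}{q-1} - \frac{q+1}{6q} a^2 = N(a).
\]
\end{proposition}
\begin{proof}
By (\ref{equ:fm}), $\mathcal{I}_a$ is the product of the ideals attached to the individual coordinates $x_i$. The $i$-th factor contains $S^{\nu(x_i)}$. This follows from Lemma \ref{lem:ideal} if $x_i \ge 1$, and from $f_0 = 1$ if $x_i = 0$. Hence $S^l \in \mathcal{I}_a$. For each coordinate,
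\[
\frac{2\nu(x_i)}{q-1} + \frac{q+1}{6q} (qx_i)^2 = \frac{q(2q-1)}{6} x_i^2 - \frac{q x_i}{2} + \frac{q(q+1)}{6} x_i^2 = \binom{qx_i}{2}.
\]
Summing over $i$ gives the identity.
\end{proof}

\section{Genus bounds for divisible classes}\label{sec:definite}

\begin{proof}[Proof of Theorem \ref{thm:master}]
Replace $(X , \Sigma)$ by the pair given by Lemma \ref{lem:reduce}, and write $g$ for the genus of the new surface. Thus $g$ is the left hand side of the desired inequality. Let $h \in \mathcal{I}_a$ be a form of type $(k,l)$, so $\deg h = k + l$. Write $h = \sum_m h_m f_m$, a finite sum in which each $h_m$ is a form of degree $k + l - \deg f_m$. Take classes $z_m$ from Proposition \ref{prop:classes} and put $z = \sum_m h_m z_m$. Then $z \in HSW^i_G( \overline{Y} , \mathfrak{t}_0 )$, where
\[
i = b_+(W) + 2(k+l) + \frac{\sigma^{(q)}(K)}{4},
\]
and
\[
\iota z = P^{\, b_+(W)/\kappa} \, \Phi \, h \, \tau.
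\]
The numerator and denominator of $\Phi$ are congruent to powers of $U$ modulo $S$. Clearing the denominator, we see that the term of $\iota z$ of lowest degree in $H^*_G$ is a non-zero multiple of $P^j U^{k'} \tau$ for some $k'$, where
\[
\kappa j = b_+(W) + 2l.
\]
It follows that
\[
d_{G , P^j}( \overline{Y} , \mathfrak{t}_0 ) \le i - \kappa j = 2k + \frac{\sigma^{(q)}(K)}{4}.
\]
Now $\overline{Y} = \Sigma_q(-K)$ and $\sigma^{(q)}(-K) = -\sigma^{(q)}(K)$. So (\ref{equ:xi}) gives $\xi_j(-K) \le k$, that is, $j(-K , k) \le j$. By Lemma \ref{lem:betti},
\[
\frac{\kappa j - \sigma^{(q)}(K)/2}{q-1} = g - \frac{q+1}{6q} a^2 + \frac{2l}{q-1}.
\]
The right hand side is non-negative, so by (\ref{equ:theta}) it is an upper bound for $\theta^{(q)}(K , 4k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adj}]
Apply Theorem \ref{thm:master} to the form $S^l$ of Proposition \ref{prop:power}, which has type $(0,l)$. This gives $g(\Sigma) + r_q(X) \ge \theta^{(q)}(K) - N([\Sigma])$.
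\end{proof}

\begin{remark}\label{rem:old}
The form $f_m$ has type $(\deg f_m , 0)$. By (\ref{equ:degree}), the least value of $4 \deg f_m$ is $-(q^2-1)a^2/(6q)$ when $q$ is odd. When $q = 2$ it is
\[
-\frac{a^2}{4} - \#\{ i \; | \; x_i \text{ is odd} \}.
\]
For these generators Theorem \ref{thm:master} reduces to Theorems 6.1 and 6.3 of \cite{bar}, extended to manifolds with $H_1(X ; \Z) \neq 0$.
\end{remark}

For $q = 2$ and a twist on two strands, the next result is the crossing change inequality of \cite{bar}. The corresponding upper bound for $\nu^+$ is due to Sato \cite{sato}.

\begin{corollary}\label{cor:twist}
Let $K'$ be obtained from $K$ by a right-handed full twist on a collection of strands with algebraic count $d \ge 0$. If $q$ divides $d$, then
\[
\theta^{(q)}(K') \le \theta^{(q)}(K) + \binom{d}{2}.
\]
\end{corollary}
\begin{proof}
The twist gives an annulus of degree $d$ from $K$ to $K'$ in a twice punctured $\CPb$. So $K' \# (-K)$ bounds a disc of degree $d$ in $X_1$, and $\theta^{(q)}( K' \# (-K) ) \le \binom{d}{2}$ by Theorem \ref{thm:adj}. Now use concordance invariance and subadditivity.
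\end{proof}

Cabling multiplies the homology class by $q$ and so removes the divisibility assumption. Let $K_{q,b}$ denote the $(q,b)$-cable of $K$, with $q$ strands.

\begin{corollary}\label{cor:cable}
Let $\Sigma \subset X$ be a surface of any class $a$ bounding $K$. Then
\[
q \, g(\Sigma) + r_q(X) \ge \theta^{(q)}( K_{q , \, 1 - qa^2} ) - N(qa).
\]
\end{corollary}
\begin{proof}
A trivialisation of the normal bundle of $\Sigma$ induces the framing $-a^2$ on $K$. Hence $q$ disjoint parallel copies of $\Sigma$ bound the cable link $K_{q , -qa^2}$. Joining them by $q-1$ positively half-twisted bands gives a surface of genus $q \, g(\Sigma)$ and class $qa$ bounding $K_{q , 1-qa^2}$. Apply Theorem \ref{thm:adj} to this surface.
\end{proof}

\section{Sharpness and the divisibility hypothesis}\label{sec:opt}

We show that signatures alone destroy any bound in a class not divisible by $q$. The argument uses standard properties of Levine--Tristram signatures \cite{tri,con}, which we first recall.

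Let $V$ be the Seifert matrix of a connected Seifert surface for an oriented link $L$, and let $\omega \neq 1$ be a unit complex number. The signature $\sigma_L(\omega)$ and nullity $\eta_L(\omega)$ are those of the Hermitian matrix
\[
H_\omega = (1-\omega)V + (1-\overline{\omega})V^T.
\]
The nullity equals $\dim H_1(S^3 \setminus L ; \C_\omega)$, where $\C_\omega$ is the rank one local system with holonomy $\omega$ around each oriented meridian. Adding a split unknot preserves the signature and raises the nullity by one. If $L$ and $L'$ differ by an oriented band move, then
\begin{equation}\label{equ:band}
| \sigma_L(\omega) - \sigma_{L'}(\omega) | + | \eta_L(\omega) - \eta_{L'}(\omega) | \le 1.
\end{equation}
Let $\Omega$ be the set of $q$-th roots of unity other than $1$.

\begin{lemma}\label{lem:band}
Let $L$ be a link with at least two components and with $\eta_L(\omega) = 0$ for all $\omega \in \Omega$. Then two of its components can be joined by an oriented band so that the resulting link $L'$ has $\eta_{L'}(\omega) = 0$ and $\sigma_{L'}(\omega) = \sigma_L(\omega) - 1$ for all $\omega \in \Omega$.
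\end{lemma}
\begin{proof}
Take a connected Seifert surface for $L$, and attach to it an oriented band joining two different boundary components. This adds one row and one column to $V$. By inserting full twists in the band we can make the new diagonal entry any integer $v$, without changing the other entries. Since $H_\omega$ is invertible, the enlarged Hermitian matrix is congruent to $H_\omega \oplus ( |1-\omega|^2 v - c_\omega )$, where $c_\omega$ does not depend on $v$. Choose $v$ so that the last entry is negative for every $\omega \in \Omega$.
\end{proof}

\begin{proposition}\label{prop:unbounded}
Let $d$ be a positive integer not divisible by $q$. There are knots $K_k$, $k \ge 0$, each bounding a disc of degree $d$ in $X_1$, such that $\sigma^{(q)}(K_k) \to -\infty$.
\end{proposition}
\begin{proof}
View $X_1$ as the disc bundle of Euler number $-1$ over $S^2$. Its fibres are disjoint discs of degree one, and their boundaries are the fibres of the Hopf fibration of $S^3$. Let $L_k$ consist of $d + 2k$ Hopf fibres, of which $d + k$ have the standard orientation and $k$ have the opposite one. Then $L_k$ bounds $d + 2k$ disjoint discs of total degree $d$.

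Let $\omega \in \Omega$. The exterior of $L_k$ is the product of a planar surface and a circle, and the circle factor has total linking number $d$ with $L_k$. The holonomy of $\C_\omega$ around this circle is $\omega^d \neq 1$. So $\C_\omega$ is acyclic on the exterior, and $\eta_{L_k}(\omega) = 0$.

Two oppositely oriented components of $L_{k+1}$ bound an annulus which is a union of Hopf fibres and misses the other components. A band move along a spanning arc of this annulus turns $L_{k+1}$ into the split union of $L_k$ and an unknot. This move raises the nullity by one, so by (\ref{equ:band}) it preserves the signature. Hence $\sigma_{L_k}(\omega) = \sigma_{L_0}(\omega)$ for all $k$.

Apply Lemma \ref{lem:band} to $L_k$ a total of $d + 2k - 1$ times, and let $K_k$ be the resulting knot. Each band joins two different discs, so $K_k$ bounds a disc of degree $d$ in $X_1$. For all $\omega \in \Omega$ we have
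\[
\sigma_{K_k}(\omega) = \sigma_{L_0}(\omega) - (d + 2k - 1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Complex conjugation on the summands of $X_n$ changes the signs of the $e_i$, so we may assume that all $a_i \ge 0$. For $d \ge 1$, blowing up the origin resolves the curve $z^d = w^{d+1}$. This shows that $T_{d,d+1}$ bounds a disc of degree $d$ in $X_1$. Interpreting $T_{0,1}$ as the unknot, we see that
\[
T_a = T_{a_1 , a_1+1} \# \cdots \# T_{a_n , a_n+1}
\]
bounds a disc of class $a$ in $X_n$. The knot $T_a$ is the closure of a positive braid and has slice genus $N(a)$. Since $\theta^{(q)} = g_4$ for quasipositive knots \cite{it}, we get $\theta^{(q)}(T_a) = N(a)$. If $q$ divides $a$, then this is the supremum, by Theorem \ref{thm:adj}.

If $q$ does not divide $a$, then it does not divide some $a_i$. Replace the $i$-th summand of $T_a$ by the knot $K_k$ of Proposition \ref{prop:unbounded} with $d = a_i$. The resulting knots bound discs of class $a$, and their signatures $\sigma^{(q)}$ tend to $-\infty$. By (\ref{equ:basic}), their invariants $\theta^{(q)}$ tend to $\infty$.
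\end{proof}

\section{Examples}\label{sec:ex}

In this section $q = 2$, so $u_0 = U$ and $u_1 = U + S$.

\begin{example}
For $n = 1$ and $a = 4, 6, 8$, the ideals $\mathcal{I}_a$ are
\[
( u_0 , \, u_1 ), \qquad ( u_0^3 , \, u_0 u_1 , \, u_1^3 ), \qquad ( u_0^6 , \, u_0^3 u_1 , \, u_0 u_1^3 , \, u_1^6 ).
\]
They contain $S$, $S^3$ and $S^6$ respectively, as Lemma \ref{lem:ideal} predicts. The last ideal also contains
\begin{equation}\label{equ:middle}
u_0^3 u_1 + u_0 u_1^3 = U(U+S)S^2,
\end{equation}
which has type $(2,2)$. So Theorem \ref{thm:master} contains inequalities which lie between those of \cite{bar} and Theorem \ref{thm:adj}.
\end{example}

\begin{example}
We verify the claims of Example \ref{ex:intro}. Here $-9_{42}$ denotes the chirality with signature $-2$. It has $g_4 = q_M = 1$ and $\tau = s = 0$ \cite{isst}. The torus knot $T_{8,9}$ has $g_4 = q_M = \tau = s/2 = 28$ and signature $-32$. Let $K$ be the connected sum of $n$ copies of $T_{8,9} \# (-9_{42})$. The invariant $q_M$ is additive and satisfies $q_M \le \theta^{(2)} \le g_4$ \cite{it}, so $\theta^{(2)}(K) = 29n$.

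For $a = (6, \dots , 6)$ we have $N(a) = 15n$, and Theorem \ref{thm:adj} gives $g_4(K , X_n , a) \ge 14n$. Conversely, deleting $26$ letters from the braid $(\sigma_1 \cdots \sigma_7)^9$ leaves $(\sigma_1 \cdots \sigma_5)^7 \sigma_6 \sigma_7$. This gives a cobordism of genus $13$ from $T_{8,9}$ to $T_{6,7}$, and $T_{6,7}$ bounds a disc of degree $6$ in $X_1$. Adding a genus one surface for each copy of $-9_{42}$, we conclude that
\[
g_4(K , X_n , a) = 14n.
\]

The inequalities of \cite{os,ren} give the lower bound $28n - 15n = 13n$. The signature bound, which is the inequality $b_+(W) \ge 0$, gives $17n - 9n = 8n$. By Remark \ref{rem:old}, the bound of \cite[Theorem 6.3]{bar} is $\theta^{(2)}(K , 8n) - 9n$. To estimate it, note that $K$ bounds a surface of genus $n$ and class $(8, \dots , 8)$ in $X_n$. The ideal of this class contains the $n$-th power of (\ref{equ:middle}), which has type $(2n , 2n)$. Theorem \ref{thm:master} then gives
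\[
\theta^{(2)}(K , 8n) \le n + 16n + 4n = 21n.
\]
So the bound of \cite[Theorem 6.3]{bar} is at most $12n$.
\end{example}

\end{document}
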